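# Cross caps, Smale invariants and the topological type of holomorphic germs in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Némethi and Pintér proved that the Smale invariant of the link of a holomorphic germ $(\mathbb C^2,0)\to(\mathbb C^3,0)$, singular only at the origin, is minus its number of cross caps. We determine the Smale invariant in all dimensions and prove that it is a topological invariant. For germs $\mathbb C^2\to\mathbb C^3$ singular only at the origin, we prove that the numbers of cross caps and triple points are topological invariants, without assuming finite determinacy. For $n\ge3$ we give a complete topological classification of finitely determined germs $\mathbb C^n\to\mathbb C^{2n-1}$.

## 1. Introduction

Let $p>n\ge2$, and let $\Phi:(\mathbb C^n,0)\to(\mathbb C^p,0)$ be holomorphic and immersive off the origin. The preimage $\mathfrak S$ of a small sphere is isotopic in $\mathbb C^n\setminus0$ to a round sphere [P, §1.1]. So $\Phi$ restricts to an immersion $f_\Phi:S^{2n-1}\looparrowright S^{2p-1}$, its *link*. The regular homotopy class of the link is given by the Smale invariant
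$$\Omega(f_\Phi)\in\pi_{2n-1}(V_{2p-1,2n-1}),$$
where $V_{a,b}$ is the space of $b$-frames in $\mathbb R^a$.

For any germ $\Phi:(\mathbb C^n,0)\to(\mathbb C^{2n-1},0)$, let $C(\Phi)$ be the colength of the ideal of maximal minors of $d\Phi$. Let $\mathcal I_n$ be the set of such germs with $C<\infty$, that is, those immersive off the origin. For $n=2$, let $T(\Phi)$ be the colength of the second Fitting ideal of $\Phi_*\mathcal O_2$. When finite, $C$ and $T$ count the cross caps and triple values of a stable perturbation [MN, MP, P].

Two germs are *topologically equivalent* if $\Phi'\psi=\Lambda\Phi$ for germs of homeomorphisms $\psi,\Lambda$. They are *oriented equivalent* if $\psi$ and $\Lambda$ can be chosen to preserve orientation.

### Previous results

* Answering a question of Mumford [Mu], Némethi and Pintér [NP] proved that $\Omega(f_\Phi)=-C(\Phi)$ on $\mathcal I_2$. This is the main theorem of the thesis [P]. They asked whether $C$, $T$ and $\Omega$ are topological invariants [P, §3.1].
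* Fernández de Bobadilla, Peñafort and Sampaio [FPS] proved this for *finitely determined* germs $\mathbb C^2\to\mathbb C^3$; see also [PS, PT]. Finite determinacy excludes tangential double curves, curves of triple points, and the ADE quotient maps.
* Tanabe [T] generalized the formula of [NP] for the *complex* Smale invariant, the class of $d\Phi$ in a complex Stiefel manifold. By Theorem A below, for $n\ge3$ that integer is not a regular homotopy invariant of the link.
* Ekholm [E1, E2] described generic smooth immersions with one-dimensional self-intersection, in the metastable range, by their double circles with additional structure.

### New results

For $n\ge3$, put $d_n=4$ if $n$ is even and $d_n=2$ if $n$ is odd.

**Theorem A.** *Let $\Phi:(\mathbb C^n,0)\to(\mathbb C^p,0)$, $p>n\ge2$, be immersive off the origin. If $p\ne2n-1$, its link is regularly homotopic to the standard embedding. If $p=2n-1$, then*
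$$\Omega(f_\Phi)=C(\Phi)\,\omega_n ,$$
*where $\omega_2=-1$, and $\omega_n$ has order exactly $d_n$ for $n\ge3$. For even $n\ge4$, all four regular homotopy classes contain holomorphic links. For odd $n$, exactly two of the four do.*

**Theorem B.** *Let $\Phi,\Phi':(\mathbb C^2,0)\to(\mathbb C^3,0)$ be any topologically equivalent holomorphic germs. Then $C(\Phi)=C(\Phi')$ in $\mathbb N\cup\{\infty\}$. If this number is finite, then also $\Omega(f_\Phi)=\Omega(f_{\Phi'})$ and $T(\Phi)=T(\Phi')$.*

This answers the question of Némethi and Pintér on their whole class $\mathcal I_2$.

The third theorem needs an invariant. Throughout, $m=2n-1$. For $\Phi:\mathbb C^n\to\mathbb C^m$ put
$$\sigma(x,x')=(x',x),\qquad \delta_\Phi(x,x')=\Phi(x)-\Phi(x'),$$
$$\tilde Z=\{x\ne x',\ \delta_\Phi=0\},\qquad Z=\tilde Z/\sigma .$$
Where $\delta=\delta_\Phi$ is a submersion, $\tilde Z$ is a smooth curve carrying the nowhere zero residue form
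$$\alpha=\frac{dx_1\wedge\dots\wedge dx_n\wedge dx'_1\wedge\dots\wedge dx'_n}{d\delta_1\wedge\dots\wedge d\delta_m}.$$
Since $\sigma^*\alpha=(-1)^{n+1}\alpha$, the square $q=\alpha^2$ is a quadratic differential on $Z$.

Let $n\ge3$. By the Mather–Gaffney criterion [MN], $\Phi$ is finitely determined exactly when, off the origin, it is an immersion with transverse double points and no triple points. Then $Z$ is a finite union of punctured discs, the *branches*, and $q$ is meromorphic at the punctures. The *type* of a branch is the pair $(\epsilon,\kappa)\in\mathbb Z_2\oplus\mathbb Z_4$, where

* $\epsilon$ is the monodromy of $\tilde Z\to Z$ around the puncture;
* $\kappa$ is the pole order of $q$ modulo 4.

A single-valued square root of $q$ exists on the branch exactly when $(n+1)\epsilon$ is even. Hence the types lie in the four-element group
$$G_n=\{(\epsilon,\kappa):\kappa\equiv(n+1)\epsilon \bmod 2\}.$$
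Let $\Theta(\Phi)$ be the multiset of types of the branches. Put $w=(1,n+1)$, an element of order $d_n$, and put $(\epsilon,\kappa)^*=(\epsilon,\kappa+2\epsilon)$.

**Theorem C.** *Let $n\ge3$.*

1. *If $\Phi,\Phi'\in\mathcal I_n$ are oriented equivalent, then $C(\Phi)\equiv C(\Phi')\pmod{d_n}$. Hence $\Omega(f_\Phi)=\Omega(f_{\Phi'})$.*
2. *Finitely determined germs $\Phi,\Phi'\in\mathcal I_n$ are oriented equivalent if and only if $\Theta(\Phi)=\Theta(\Phi')$. They are topologically equivalent if and only if $\Theta(\Phi)$ equals $\Theta(\Phi')$ or $\Theta(\Phi')^*$.*
3. *The elements of $\Theta(\Phi)$ sum to $C(\Phi)w$. Conversely, every finite multiset in $G_n$ whose sum is a multiple of $w$ is realized by a finitely determined polynomial germ. A nonempty multiset is realized with arbitrarily large $C$.*

For example, write $(s,t)\in\mathbb C^{n-1}\times\mathbb C$ and
$$\Phi^{(k)}(s,t)=(s,\ t^2,\ t^3-ts_1^k,\ ts_2,\dots,ts_{n-1}),\qquad k\ge1 .$$
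Then $C(\Phi^{(k)})=k$. For $n=2$ these germs are pairwise topologically inequivalent. For $n\ge3$ we have $\Theta(\Phi^{(k)})=\{kw\}$ (§7), so $\Phi^{(k)}$ and $\Phi^{(l)}$ are oriented equivalent exactly when $k\equiv l\pmod{d_n}$. Thus part 1 is sharp.

## 2. Proof of Theorem A

If $p<2n-1$, each component of the locus where $d\Phi$ drops rank has codimension at most $p-n+1<n$. So this locus is empty, $\Phi$ is an embedding, and its link is standard. If $p\ge2n$, the Smale group vanishes because $V_{2p-1,2n-1}$ is $(2p-2n-1)$-connected. From now on let $p=m$.

**Generic perturbations.** Put $\Phi_A=\Phi+A$ with $A$ linear, and work on a small ball. By parametric transversality, the following hold for almost all small $A$.

* The map $d\Phi+A$ is transverse to the rank strata.
* Zero is a regular value of $\delta_{\Phi_A}$ off the diagonal, and also of its restriction to a prescribed sphere minus the diagonal.

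By Whitney's criterion [MN], each singular point of $\Phi_A$ is then holomorphically equivalent to the cross cap
$$\Phi_\times(s,t)=(s,t^2,ts).$$
The determinantal variety is Cohen–Macaulay. So there are exactly $C(\Phi)$ singular points, and they tend to $0$ with $A$.

**The formula.** This step follows [NP]. The fibration $V_{2m-1,m}\to V_{2m,m+1}\to S^{2m-1}$ identifies the Smale group with $\pi_m(V_{2m,m+1})$. There $\Omega(f)$ is the class of
$$df\oplus1:\ \mathbb R^{m+1}=TS^m\oplus\mathbb R\longrightarrow TS^{2m-1}\oplus\mathbb R=\mathbb R^{2m}.$$
Indeed, $\Omega(f)$ is the difference class between $f$ and the standard inclusion, and for the latter this map is constant.

Along $\mathfrak S$, the differential $d\Phi$ extends $df_\Phi$ and sends outward vectors to outward vectors. Hence $\Omega(f_\Phi)=[d\Phi|_{S^m}]=[d\Phi_A|_{S^m}]$. This is the sum of the classes on small spheres around the cross caps. Holomorphic coordinate changes do not affect these classes, since their differentials extend over balls. So $\Omega(f_\Phi)=C(\Phi)\omega_n$, with $\omega_n=[d\Phi_\times|_{S^m}]$. By [NP], $\omega_2=-1$.

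**The order of $\omega_n$.** The complex columns of $d\Phi_\times$ are $(e_i,0,te_i)$ and $(0,2t,s)$. Deform them linearly to $(e_i,0,0)$ and $(0,t,s)$. This shows that $\omega_n$ is represented by
$$S^{2n-1}\xrightarrow{\ x\mapsto(x,ix)\ }V_{2n,2}\subset V_{4n-2,2n}.$$
The first map is a section of $V_{2n,2}\to S^{2n-1}$, and the inclusion is injective on mod 2 homology [J]. So $\omega_n$ has nonzero mod 2 Hurewicz image, and it is not divisible by 2.

By Paechter [Pa], $\pi_{2n-1}(V_{4n-3,2n-1})$ is $\mathbb Z_4$ for even $n\ge4$ and $\mathbb Z_2\oplus\mathbb Z_2$ for odd $n\ge3$. Hence $\omega_n$ has order $d_n$. The germs $\Phi^{(k)}$ realize all its multiples. ∎

## 3. Theorem B: invariance of $C$

Let $n=2$ and $\Phi'\psi=\Lambda\Phi$. We use three known results.

* **[A, L]** A reduced hypersurface germ with the embedded topological type of a hyperplane is smooth.
* **[KS1]** A locally flat codimension two submanifold of a topological manifold of dimension at least 5 has a normal $\mathbb R^2$-bundle. By Kneser's theorem its structure group reduces to $O(2)$.
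* **[KS2]** The map $\pi_3(O)\to\pi_3(\mathrm{TOP})$ is injective. This is a form of Novikov's theorem on rational Pontryagin classes.

Suppose $\Phi$ is immersive at $x$. Then the germ of $\Phi'$ at $\psi(x)$ is injective, and its image is smooth by [A, L]. An injective holomorphic map between manifolds of equal dimension is biholomorphic onto its image, so $\Phi'$ is immersive at $\psi(x)$. By symmetry, $C(\Phi)$ and $C(\Phi')$ are both finite or both infinite. Assume they are finite.

Let $U$ be a small ball about $0$, let $U'=\psi(U)$, and let a star denote removal of the origin. Put
$$N=\overline{\partial_s\Phi\times\partial_t\Phi},\qquad F(x,r)=\Phi(x)+rN(x)\quad(r\in\mathbb C),$$
and define $F'$ likewise. Along $U^*\times0$, the differential $dF=(d\Phi,N)$ is invertible. By [NP], its class on a small sphere $\iota:S^3\to U^*\times0$ is $C(\Phi)\xi$, for a fixed generator $\xi$ of $\pi_3(O)$.

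**Lemma 1.** *There is a homeomorphism $\Psi$ between neighbourhoods of $U^*\times0$ in $U^*\times\mathbb C$ and of $U'^*\times0$ in $U'^*\times\mathbb C$, with $\Psi(x,0)=(\psi x,0)$ and $F'\Psi=\Lambda F$.*

*Proof.* At $(x,0)$ there is a unique germ $F'^{-1}\Lambda F$ with value $(\psi x,0)$. It sends nearby points $(x',0)$ to $(\psi x',0)$. So these germs form a section, along $U^*\times0$, of the sheaf of continuous maps. By paracompactness the section extends to a neighbourhood. The same construction for $\psi^{-1},\Lambda^{-1}$ gives an inverse near the zero sections. ∎

Let $h$ be a local homeomorphism from an open set $O\subset\mathbb R^6$ to $\mathbb R^6$, and let $a:S^3\to O$ be continuous. The formula
$$(z,v)\mapsto\big(z,\ h(a(z)+v)-h(a(z))\big)$$
defines an automorphism of the trivial microbundle over $S^3$. Clutching gives a class $\langle h,a\rangle\in\pi_4(B\mathrm{TOP})=\pi_3(\mathrm{TOP})$. It has three properties.

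* It depends on $a$ only up to homotopy in $O$.
* For smooth $h$ it is the image of $[dh\circ a]$.
* $\langle h'h,a\rangle=\langle h',ha\rangle+\langle h,a\rangle$, because composition of clutching maps is stably Whitney sum.

**Lemma 2.** *If $h$ is an open embedding of a neighbourhood of $U^*\times0$ that fixes $U^*\times0$ pointwise, then $\langle h,\iota\rangle=0$.*

*Proof.* Rescale so that $U\supset\{|x|\le2\}$ and $\iota$ is the unit sphere. Let $j(x)=x/|x|^2$. Glue two copies of $\{|x|<2\}\times\mathbb R^2$ by $(j\times\mathrm{id})\circ h$, restricted to a thin neighbourhood of $\{\frac12<|x|<2\}\times0$. The two zero sections form a locally flat $S^4$. Distinct points of this compact set have disjoint neighbourhoods, so it has a Hausdorff neighbourhood $X$, which is a topological 6-manifold.

The tangent microbundle of $X$ along $S^4$ is clutched by $(j\times\mathrm{id})\circ h$. Its stable class is $\langle h,\iota\rangle$, because $j$ clutches the stably trivial bundle $TS^4$.

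On the other hand, $S^4$ has a normal bundle in $X$ by [KS1]. This bundle is trivial since $\pi_3(O(2))=0$. So $S^4$ has a neighbourhood $S^4\times\mathbb R^2$, and the stable class is zero. ∎

Apply Lemma 2 to $(\psi^{-1}\times\mathrm{id})\circ\Psi$. Both $\psi^{-1}\times\mathrm{id}$ and $\Lambda$ are defined on contractible sets, so they contribute zero. Therefore $\langle\Psi,\iota\rangle=0$, and in $\pi_3(\mathrm{TOP})$ we get
$$C(\Phi)\xi=\langle\Lambda F,\iota\rangle=\langle F'\Psi,\iota\rangle=\langle F',\Psi\iota\rangle=(\deg\psi)\,C(\Phi')\xi .$$
The image of $\xi$ has infinite order, and $C\ge0$. Hence $C(\Phi)=C(\Phi')$, and so the Smale invariants agree. Moreover,
$$\deg\psi=+1\quad\text{if }C(\Phi)>0. \tag{1}$$

## 4. Theorem B: invariance of $T$

If $C=0$, both germs are embeddings and $T=0$. Assume $0<C<\infty$, and work with proper representatives.

The number $T$ is finite exactly when no point near $0$ has three preimages. This condition is topological, so we may assume it holds. The generic degree of $\Phi$ onto its image is then 1 or 2, and it is the same for $\Phi'$.

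**Degree 2.** The normalization of the image is the quotient of $\mathbb C^2$ by an involution, which we linearize. Immersivity off $0$ forces the involution to be $-1$. As there are no triple points, the normalization map is an injective immersion off $0$. So the image is a hypersurface with an isolated singularity, and hence is normal. Thus $\Phi$ is holomorphically equivalent to $(s^2,t^2,st)$. The same holds for $\Phi'$, so $T(\Phi)=T(\Phi')$.

**Degree 1.** We construct a version of Ekholm's linking invariant [E3] that needs no transversality. For finitely determined germs, formula (3) below corresponds to the formula $L=C-3T$ of [NP, PS].

Let $g$ be a reduced equation of the image. Define $\lambda$ by
$$(\nabla g)\circ\Phi=\lambda\cdot(\partial_s\Phi\times\partial_t\Phi).$$
It is holomorphic off $0$, hence everywhere. At an immersive point, $\lambda$ is a unit times the pullback of the equation of the other sheets of the image.

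So $\operatorname{div}\lambda=\sum k_iD_i$ is supported on the double point curve $D$. The multiplicity $k_i$ is the local linking number of the other sheet with the image of a meridian of $D_i$.

Suppose $\psi$ maps $D_i$ to $D'_i$ with degree $e_i=\pm1$. By (1), it multiplies meridians by $e_i$ and preserves the orientations of the sheets. Hence $e_ik_i'=(\deg\Lambda)k_i$, that is,
$$\psi_*\operatorname{div}\lambda=(\deg\Lambda)\operatorname{div}\lambda'. \tag{2}$$

**Push-offs.** Let $\Sigma=\Phi(D)\cup\{0\}$. Since there are no triple points, near $\Phi(z)$, $z\ne0$, the set $\Sigma$ lies in the sheet through $z$. So there is a continuous function $0<\mu(z)<|z|/2$ on $U^*$ such that
$$F(x,r)\notin\Sigma\quad\text{whenever } r\ne0 \text{ and } |(x,r)-(z,0)|<\mu(z).$$
A *push-off* is a map $\Phi^+(z)=F(a(z),b(z))$, extended by $\Phi^+(0)=0$, where $a,b$ are continuous on $U^*$, $b$ is nowhere zero, and $|(a(z),b(z))-(z,0)|<\mu(z)$.

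Any two push-offs are homotopic through push-offs. To see this, first move $a(z)$ linearly to $z$. Then interpolate the functions $\log b$ linearly; these logarithms exist because $U^*$ is simply connected.

Let $I(\Phi)$ be the local degree, at its isolated zero $(0,0)$, of
$$\mathbb C^2\times\mathbb C^2\to\mathbb C\times\mathbb C^3,\qquad(x,z)\mapsto\big(\lambda(x),\ \Phi(x)-\Phi^+(z)\big).$$
Equivalently, $I(\Phi)$ is the local intersection number at $0\in\mathbb C^3$ of $\Phi_*\operatorname{div}\lambda$ with $\Phi^+$. It does not depend on the push-off.

If $a(z)=z$ and the function $b$ is small enough, Lemma 1 shows that $\Lambda\Phi^+\psi^{-1}$ is a push-off of $\Phi'$. The map $\Lambda$ multiplies intersection numbers by $\deg\Lambda$. Together with (1) and (2), this gives $I(\Phi)=I(\Phi')$. It remains to prove
$$I(\Phi)=6T(\Phi)-2C(\Phi). \tag{3}$$

**Proof of (3).** Choose an unfolding $\Phi_v$ with stable members for arbitrarily small $v$. The equation of its image gives a holomorphic family $\lambda_v$. Define $N_v$ and $F_v$ as before, and put
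$$\mathcal G_{v,\eta}(x,z)=\big(\lambda_v(x),\ \Phi_v(x)-\Phi_v(z)-\eta N_v(z)\big).$$

*Claim.* Fix $v_0$ and a compact set $K$ of pairs $(x,z)$. Suppose that every value $\Phi_{v_0}(x)=\Phi_{v_0}(z)$ with $(x,z)\in K$ has at most two preimages, all immersive. Then $\mathcal G_{v,\eta}$ has no zero on $K$ for $v$ near $v_0$ and small $\eta>0$.

Otherwise there are zeros $(x_k,z_k)\to(x,z)$ with $v_k\to v_0$ and $\eta_k\to0^+$. Then $\Phi_{v_0}(x)=\Phi_{v_0}(z)$. Since $\lambda_{v_k}(x_k)=0$, the point $\Phi_{v_k}(x_k)$ has two preimages. Pass to a subsequence along which they converge. Their limits are distinct by immersivity, so one of the preimages, $z_k'$, tends to $z$. Then $F_{v_k}(z'_k,0)=F_{v_k}(z_k,\eta_k)$. This contradicts the inverse function theorem with parameters at $(z,0)$, and proves the claim.

Take $v_0=0$ and let $K$ be a small 7-sphere about $(0,0)$. On $K$, the map $\mathcal G_{0,\eta}$ has degree $I(\Phi)$. Indeed, deform the constant $\eta$ linearly to a small positive push-off function $b(z)$. No zero appears, by the claim and because $\Phi(x)\ne0$ when $z=0$.

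For the cross cap, $\lambda$ is a constant multiple of $s$. With $x=(0,u)$ and $z=(s,t)$, the last three components of $\mathcal G_{0,\eta}$ are the case $\theta=1$ of
$$\big(-s+2\theta\eta\bar t^{\,2},\ \ u^2-\theta(t^2-\eta\bar s),\ \ -\theta st-2\eta\bar t\,\big),\qquad0\le\theta\le1 .$$
At a zero we have $s=2\theta\eta\bar t^{\,2}$ and $\bar t(1+\theta^2|t|^2)=0$. So the origin is the only zero for every $\theta$. Setting $\theta=0$ gives $I(\Phi_\times)=-2$.

For general $\Phi$, fix a small $v$ with $\Phi_v$ stable. For all small $\eta>0$, the degree of $\mathcal G_{v,\eta}$ on $K$ is still $I(\Phi)$. Apply the claim with $v_0=v$. It shows that this degree is the sum of the degrees on small spheres around the pairs $(x,z)$ lying over a cross cap value or a triple value.

* Each cross cap contributes $I(\Phi_\times)=-2$, by the invariance of $I$.
* At a triple value with preimages $x_1,x_2,x_3$, take the sheets to be coordinate planes. The pair $(x_i,x_j)$ contributes the intersection number of the two axes in plane $i$ with a displaced copy of plane $j$. That copy misses the two axes in plane $j$, and has intersection number 1 with the third axis. So the contribution is 1 for $i\ne j$ and 0 for $i=j$, making 6 in total.

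This proves (3), and with it Theorem B. ∎

## 5. Theorem C: invariance

From now on $n\ge3$. For an oriented embedded circle $\gamma\subset Z$, along which $\delta_\Phi$ is a submersion, define
$$\operatorname{type}(\gamma)=\big(\epsilon(\gamma),\ 2-\operatorname{wind}q(\dot\gamma)\big)\in\mathbb Z_2\oplus\mathbb Z_4 .$$
Here $\epsilon(\gamma)$ is the monodromy of the double cover, and wind denotes the winding number in $\mathbb C^*$. Extend this additively to unions of circles. Reversing orientation negates the type. A positive loop around the puncture of a branch has the type of that branch.

Let $W$ be a compact oriented surface with $b$ boundary circles, no closed components, and a complex structure on $TW$. Let $u$ be a nowhere zero vector field on $W$, and let $q$ be a nowhere zero quadratic differential along $\partial W$. By Poincaré–Hopf, the total winding of $\dot\gamma/u$ along $\partial W$ is $\chi(W)$. Since $\chi(W)\equiv b\pmod 2$, we get
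$$\sum_{\gamma\subset\partial W}\big(2-\operatorname{wind}q(\dot\gamma)\big)\equiv-\operatorname{wind}_{\partial W}q(u)\pmod4. \tag{4}$$
In particular, the boundary of a compact subsurface of $Z$ has type $0$.

**A computation.** Let $\Phi(s,t)=(s,t^2,t\varphi(s,t^2))$ with $\varphi=(\varphi_1,\dots,\varphi_{n-1})$. Put $y=t^2$. Then $\tilde Z$ is given by $s'=s$, $t'=-t\ne0$, $\varphi(s,y)=0$.

Along $\tilde Z$, the components of $d\delta$ are $d(s-s')$, then $2t\,d(t+t')$, and, modulo these, $2t\,d\varphi_i$. Hence $\alpha=\pm(2t)^{-n}\,ds\wedge dt/d\varphi$, and
$$q=(4y)^{-n-1}\left(\frac{ds\wedge dy}{d\varphi}\right)^2. \tag{5}$$
For the cross cap, $\varphi=s$, so its single branch has type $w$. Holomorphic coordinate changes multiply $\alpha$ by a unit, so every cross cap has type $w$.

Let $S$ be a small sphere about $0$ in $\mathbb C^n\times\mathbb C^n$, with the diagonal removed. If $0$ is a regular value of $\delta_\Phi|_S$, put $\Gamma(\Phi)=(\tilde Z\cap S)/\sigma$, oriented as the boundary of the inner part of $Z$.

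For a generic $\Phi_A$, the inner part of $Z$ becomes compact after removing a punctured disc at each cross cap. By (4),
$$\operatorname{type}\Gamma(\Phi_A)=C(\Phi)\,w. \tag{6}$$
If $\Phi$ is finitely determined, $\Gamma(\Phi_A)$ is a small perturbation of $\Gamma(\Phi)$. This proves the sum formula in part 3.

The next lemma uses Haefliger's device of equivariant maps on the deleted product. The homotopy in it need only be continuous.

**Lemma 3.** *Let $\Phi_0,\Phi_1$ be holomorphic, with $0$ a regular value of both maps $\delta_{\Phi_i}|_S$. Let $H:S\times[0,1]\to\mathbb C^m$ be a continuous homotopy between these maps with $H\circ\sigma=-H$. Let $K\subset H^{-1}(0)$ be compact, relatively open and $\sigma$-invariant. Then the parts $\gamma_i\subset\Gamma(\Phi_i)$ cut out by $K$ have the same type.*

*Proof.* Let $L$ be the flat real line bundle of the double cover $S\to S/\sigma$. Put
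$$E=\mathbb C^n\oplus(\mathbb C^n\otimes L),\qquad E'=\mathbb C^m\otimes L .$$
Then $H$ is a section of $E'$. The bundle $E$ is the quotient of the trivial bundle $\mathbb C^n\times\mathbb C^n$, split into the eigenspaces of $\sigma$. Sending $\partial_t$ to the outward normal of $S$ identifies the tangent bundle of $(S/\sigma)\times[0,1]$ with $E$.

Choose a relatively compact neighbourhood $O$ of $K/\sigma$ whose closure contains no other zeros of $H$. Make $H$ stationary near the ends. Approximate it, relative to the ends, by a smooth section transverse to zero, with no zeros on the frontier of $O$. Its zeros in $O$ form a compact surface $W$ with boundary $\gamma_0\sqcup\gamma_1$. Discard the closed components. Since $L$ extends over $W$, we have $\epsilon(\gamma_0)=\epsilon(\gamma_1)$.

Along $W$, the map $dH:E\to E'$ is onto, with kernel $TW$. Over $\gamma_i$ it agrees with $d\delta_{\Phi_i}$ on $TS$, where both are already onto. By linear interpolation in a collar, deform it through surjections until it equals $d\delta_{\Phi_i}$ over $\gamma_i$.

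The new kernel $R$ is isomorphic to $TW$, by an isomorphism preserving $\dot\gamma_i$ and the sign of the $\partial_t$-component along the boundary. Orient $R$ using the complex orientations of $E$ and $E'$. Then $\partial W=\gamma_1-\gamma_0$. Over $\partial W$, the bundle $R$ is the complex tangent line of $Z$. Extend this complex structure over $W$.

Choose a splitting that is complex linear over $\partial W$. It gives a real isomorphism $J:R\oplus E'\to E$, complex linear over $\partial W$. Trivialize the three complex bundles over $W$, and let $u$ be the section trivializing $R$. Then $J$ becomes a map
$$(W,\partial W)\to\big(GL^+_{4n}(\mathbb R),\,GL_{2n}(\mathbb C)\big).$$
The map $\pi_1GL_{2n}(\mathbb C)\to\pi_1GL_{4n}^+(\mathbb R)$ is reduction mod 2. So the total winding number of $\det_{\mathbb C}J$ along $\partial W$ is even.

The squares of the standard volume forms of $E$ and $E'$ are defined on all of $W$. By the definition of $\alpha$, the function $q(u)$ is therefore $(\det_{\mathbb C}J)^2$ times a function that extends without zeros over $W$. Hence $\operatorname{wind}_{\partial W}q(u)\equiv0\pmod4$, and (4) finishes the proof. ∎

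Now let $\Phi'=\Lambda\Phi\psi^{-1}$ be an oriented equivalence. By Kirby's stable homeomorphism theorem [K], an orientation preserving homeomorphism germ of $(\mathbb R^k,0)$, $k\ge5$, is isotopic to the identity. The isotopy consists of embeddings of a fixed neighbourhood, all fixing $0$. Choose such isotopies $\Lambda_t$ from the identity to $\Lambda$, and $\psi_t$ from the identity to $\psi^{-1}$.

For $S$ small, put $H(\cdot,t)=\delta_{\Lambda_t\Phi\psi_t}$. Its zero set is
$$\{(x,x',t):(\psi_tx,\psi_tx')\in\tilde Z_\Phi\}.$$
This set is compact, because $\tilde Z_\Phi$ accumulates on the diagonal only at the origin.

To prove part 1, extend $H$ at both ends by the linear homotopies to small generic perturbations $\Phi_A$ and $\Phi'_{A'}$. The zero set stays compact, since all these maps are immersive at the points $x$ with $(x,x)\in\overline S$. Lemma 3 and (6) give $C(\Phi)w=C(\Phi')w$, as required.

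If the germs are finitely determined, apply Lemma 3 to the part of $H^{-1}(0)$ lying over a single branch of $Z_\Phi$. Corresponding branches then have equal types, so $\Theta(\Phi)=\Theta(\Phi')$.

## 6. Theorem C: completeness of $\Theta$

Let $\Phi,\Phi'$ be finitely determined with $\Theta(\Phi)=\Theta(\Phi')$. Each germ is oriented equivalent to the cone on its link. To see this, take a vector field on the punctured target ball with radial component 1, tangent to every sheet. Lift it to the source and integrate both fields.

It therefore suffices to compare the links $f$ and $f'$. As in Ekholm's smooth theory [E1], we first match the double circles. We then use PL unknotting. This also covers $S^5\looparrowright S^9$, which lies outside the metastable range for smooth isotopy.

**Step 1: charts around a double circle.** Let $\gamma:S^1\to S^{2m-1}$ be a positively parametrized double circle. Let $\tilde\gamma:\tilde S\to\mathfrak S$ be its preimage, where $\tilde S\to S^1$ is a double cover with involution $\sigma$.

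The vector $-i\dot{\tilde\gamma}$ points outward. So we can choose a complex frame $b=(b_1,\dots,b_{n-1})$ of $T\mathfrak S\cap iT\mathfrak S$ along $\tilde\gamma$ such that
$$B(z)=\big(\dot{\tilde\gamma}(z),\,b(z)\big)\in SL_n(\mathbb C).$$
By transversality of the sheets,
$$\hat B(z)=\big(\dot\gamma,\ d\Phi\,b(z),\ d\Phi\,b(\sigma z)\big)\in GL_m(\mathbb C).$$
Evaluate the identity $\alpha\wedge d\delta=dx\wedge dx'$ on the vectors
$$(\dot{\tilde\gamma}(z),\dot{\tilde\gamma}(\sigma z)),\quad(\dot{\tilde\gamma}(z),0),\quad(b_i(z),0),\quad(0,b_i(\sigma z)).$$
This gives
$$q(\dot\gamma)\,(\det\hat B)^2=1. \tag{7}$$

Let $\beta:\tilde S\times D^{2n-2}\to\mathfrak S$ be a tubular neighbourhood with real framing $(b_1,ib_1,\dots)$. Put
$$Y=(\tilde S\times D^{4n-4})\big/\big((z,u,v)\sim(\sigma z,v,u)\big).$$
Define $\hat\beta:Y\to S^{2m-1}$ as the radial projection of
$$f\beta(z,u)+f\beta(\sigma z,v)-f\beta(z,0).$$
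For discs of the same small radius, $\hat\beta$ is a tubular neighbourhood of $\gamma$, and
$$f\beta(z,u)=\hat\beta[z,u,0],\qquad f^{-1}(\operatorname{im}\hat\beta)=\operatorname{im}\beta .$$

**Step 2: matching the charts.** Consider two equally oriented embeddings into $S^k$, $k\ge5$, of a disjoint union of disc bundles over circles. Along each circle, their differentials, completed by an outward vector, differ by a loop in $GL^+_{k+1}(\mathbb R)$. If all these loops are null-homotopic, the embeddings are ambient isotopic. Indeed, the cores are isotopic by general position. One then applies uniqueness of tubular neighbourhoods and the isomorphism $\pi_1SO(k-1)\cong\pi_1SO(k+1)$.

Pair the circles of $f$ and $f'$ according to type. Identifying $\mathfrak S$ and $\mathfrak S'$ with the round sphere by isotopies changes the loops only by homotopies.

* In the source, the loops $B'B^{-1}$ lie in $SL_n(\mathbb C)$, which is simply connected.
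* In the target, $\hat B'\hat B^{-1}$ is $\sigma$-invariant, so it is a loop on $S^1$. By (7), the winding number of its determinant is half the difference of the pole orders. This is even, so the loop is null-homotopic in $GL^+_{2m}(\mathbb R)$.

After ambient isotopies we may thus assume $\beta=\beta'$ and $\hat\beta=\hat\beta'$ for all circles.

**Step 3: the complement.** Remove the open tubes from $S^m$ and $S^{2m-1}$, obtaining manifolds $M$ and $Q$. Then $f$ and $f'$ restrict to proper smooth embeddings $M\to Q$ that agree on $\partial M$. By general position, $M$ is $(m-3)$-connected and $Q$ is $(2m-4)$-connected. Since $m\le2m-4$, the two embeddings are homotopic relative to $\partial M$. We use two theorems, both valid in codimension at least 3.

* **Taming [R, Ch. 5].** A proper locally flat embedding of PL manifolds that is PL on the boundary is ambient isotopic to a PL embedding, keeping the boundary fixed.
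* **Zeeman's unknotting theorem [H, Ch. X].** Let $M^m$ be compact and $(2m-k+1)$-connected, and let $Q^k$ be $(2m-k+2)$-connected. Then proper PL embeddings $M\to Q$ that are homotopic relative to $\partial M$ are ambient isotopic, keeping $\partial Q$ fixed.

Triangulate the smooth pair $(Q,f(M))$, so that $f$ is PL, and tame $f'$. Here $k=2m-1$, so we need $M$ to be 2-connected and $Q$ to be 3-connected. Both conditions hold because $m\ge5$. Extending the resulting isotopy by the identity over the tubes carries $f$ to $f'$. This proves the oriented statement of part 2.

**Arbitrary orientations.** The germ $\overline{\Phi(\bar x)}$ has the same $\Theta$ as $\Phi$. It is equivalent to $\Phi$ by complex conjugation, which reverses the orientation of the target. Let $\rho$ denote conjugation of the first coordinate only. It remains to show that $\Phi$ is oriented equivalent to $\Phi'\rho$ exactly when $\Theta(\Phi)=\Theta(\Phi')^*$.

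Let $L$ be a real line bundle over a circle, with monodromy $\epsilon$. A bundle automorphism equal to $-1$ on a summand $\mathbb R\oplus L$, and to $+1$ on a complement, has stable class $\epsilon\in\pi_1SO$. This is because reflection of $\mathbb R^2$ in a line making a half-turn is a fixed reflection composed with a full rotation.

For necessity, repeat §5 with $\delta_{\Phi'}\circ(\rho\times\rho)$ at $t=1$, transporting $q$ and the orientation from $Z_{\Phi'}$. The map $\rho\times\rho$ acts on $E$ as an automorphism of the kind just described. Over $\gamma_1$, the map $J$ is now a complex linear map composed with this automorphism. So the total winding of the complex determinants is congruent to $\epsilon$ modulo 2. By (4), the two values of $\kappa$ differ by $2\epsilon$.

For sufficiency, use the charts $\rho\beta'(z,\rho u)$ and $\hat\beta'[z,\rho u,\rho v]$ for $f'\rho$. The source loops remain null-homotopic, and each target loop changes by $\epsilon$. So Steps 2 and 3 apply when the pole orders differ by $2\epsilon$ modulo 4. This proves part 2.

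## 7. Theorem C: realization

Let $h(s_1,y)=\prod_{j=1}^rh_j$ be a reduced plane curve germ with branches $h_j$, and suppose $y\nmid h$. In (5) take $\varphi=(h,s_2,\dots,s_{n-1})$. The resulting germ $\Phi$ is immersive off $0$, with transverse double points and no triple points. So it is finitely determined.

Using intersection multiplicities, put
$$e_j=(h_j\cdot y),\qquad c_j=\sum_{i\ne j}(h_i\cdot h_j),\qquad\zeta=(0,2)\in G_n .$$
Then $C(\Phi)=\sum e_j$. On the normalization of branch $j$, the form $ds_1/h_y$ has a pole whose order is the conductor exponent, namely $c_j$ plus twice the delta invariant of $h_j$. The cover $t^2=y$ has monodromy $e_j \bmod 2$. So by (5), branch $j$ has type
$$e_jw+c_j\zeta .$$
For $h=y-s_1^k$ this gives $\Theta(\Phi^{(k)})=\{kw\}$. Below we write $s$ for $s_1$.

**Even $n$.** Here $w$ generates $G_n\cong\mathbb Z_4$, and $\zeta=2w$. Take $h_j=y-s^{e_j}$ with $e_1<\dots<e_r$. Branch $j$ has type
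$$\Big((1+2(r-j))\,e_j+2\sum_{i<j}e_i\Big)w .$$
The coefficient of $e_j$ is odd. So $e_1,e_2,\dots$ can be chosen successively to give any prescribed types.

**Odd $n$.** Here $w,\zeta$ is a basis of $G_n\cong\mathbb Z_2^2$. The condition on the sum says that an even number of the prescribed types involve $\zeta$. Group these into pairs, with at most one pair having two different values of $\epsilon$. Leave the other types single. Use the following blocks of branches, listed in the order in which they are to be placed.

| Block | Exponent | Single | Pair | Intersection within the pair |
|---|---|---|---|---|
| $\epsilon=0$ | $e$ even | $y=s^e$ | $y=s^e$ and $y=s^e+s^{e+1}$ | $e+1$ |
| mixed | $e$ odd | none | $y=s^e$ and $y=s^{e+1}$ | $e$ |
| $\epsilon=1$ | $e$ odd | $(s,y)=(\tau^2,\tau^e)$ | $(\tau^2,\tau^e)$ and $(\tau^2,\tau^e+\tau^{e+1})$ | $2e+1$ |

After a block with exponent $e$, choose the next exponent larger than $2(e+1)$. A branch $i$ then meets a branch $j$ of a later block with multiplicity $e_i\,(h_j\cdot s)$. This is even, since either $e_i$ is even or $(h_j\cdot s)=2$. Intersections within a pair are odd. So every $e_j$ and $c_j$ has the required parity.

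In both cases the exponents, and hence $C$, can be taken arbitrarily large. The empty multiset is realized by an embedding. This completes the proof of Theorem C. ∎
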